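\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{ques}{Question}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\la}{\lambda}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Line bundles on $G_2$-varieties]{Exceptional collections of line
bundles on $G_2$-varieties: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

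\subjclass[2020]{Primary 14F08; Secondary 14M15, 17B22, 20G41}

\begin{abstract}
We give a short proof of the theorem of Ananyevskiy, Auel, Garibaldi and
Zainoulline that an exceptional collection of line bundles on the Borel
variety of a group of type $G_2$, over any field, has at most ten members.
Consequently no non-trivial projective homogeneous variety of such a group
carries an exceptional collection of line bundles of the expected length.
The original proof combines metric estimates with a computer search. The
one given here uses the Weyl dimension formula, a congruence modulo $6$,
and the pigeonhole principle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Be{\u\i}linson \cite{Be} showed that the derived category of projective
space is generated by an exceptional collection of line bundles. Kapranov
\cite{Ka} obtained similar descriptions for Grassmannians, flag varieties
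of type $A$, and quadrics, using bundles of higher rank as well. The
resulting conjecture, that every projective homogeneous variety of a split
semisimple group has a full exceptional collection, has been proved by
Samokhin and van der Kallen \cite{SvdK}; twisted forms are treated in
\cite{AS}. This note is about how far one can get with line bundles alone.

Let $Y$ be a smooth projective variety over a field $k$. Vector bundles
$E_1,\ldots,E_n$ on $Y$ form an \textit{exceptional collection} of
\textit{length} $n$ if $\Ext^*(E_i,E_i)=k$ for all $i$ and
\[
\Ext^*(E_i,E_j)=0\quad\text{whenever } i<j.
\]
(This is the convention of \cite{AAGZ}; the more common one reverses the
order.) The \textit{expected length} is the least number of elements needed
to generate the abelian group $K_0(Y)$. A collection that generates the
derived category has this length, which leads to the following.

\begin{ques}
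Which projective homogeneous varieties admit an exceptional collection of
line bundles of the expected length?
\end{ques}

Ananyevskiy, Auel, Garibaldi and Zainoulline \cite{AAGZ} studied this for
groups of rank at most $2$. The difficult case is type $G_2$. We give a new
proof of their main theorem and of its consequence for the question. In
both statements the field is arbitrary and the group need not be split.

\begin{thmintro}[\cite{AAGZ}]\label{ten}
Let $X$ be the variety of Borel subgroups of a group of type $G_2$. If line
bundles $L_1,\ldots,L_n$ on $X$ form an exceptional collection, then
$n\le 10$.
\end{thmintro}

\begin{thmintro}[\cite{AAGZ}]\label{neg}
Let $Y$ be any of the three non-trivial projective homogeneous varieties of
a group of type $G_2$. Then every exceptional collection of line bundles on
$Y$ is shorter than the expected length.
\end{thmintro}

As in \cite{AAGZ}, we start by translating Theorem~\ref{ten} into a
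statement about lists of weights whose differences lie on a union of six
lines. In \cite[\S\S5--8]{AAGZ} that statement is proved by Euclidean
estimates and a case analysis for weights far from the origin, together
with a computer enumeration of $160{,}017$ collections drawn from the
remaining $445$ weights.

We replace all of this by a count. The weight lattice has a sublattice of
index $6$ such that each coset contains at most two members of a collection
(Lemma~\ref{coset}). This alone gives the bound $12$. The cosets fall into
two families of three, and twisting by the canonical bundle permutes each
family cyclically. If a family held six members, then twisting the first of
them and moving it to the end would put three in one coset. So each family
holds at most five.

The operation of twisting the first member and moving it to the end comes
from the theory of helices \cite{GR}. It is applied to line bundles on
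other varieties of Picard rank two by Altmann, Hochenegger and Witt
\cite{AHW} and by Yang \cite{Ya}. Reduction of a collection modulo a
sublattice of the Picard group also appears in \cite{AHW}, and \cite{Ya}
bounds lengths by cutting sets of lattice points into blocks that can hold
few members. What is new here is the choice of sublattice for $G_2$ and its
interplay with the canonical twist.

Part~\ref{prelim} recalls standard facts and passes from line bundles to
weights. Part~\ref{bound} contains the proofs of the two theorems. No
result of \cite{AAGZ} is used. The existence results of that paper, which
include collections indexed by the weak Bruhat order, are independent of
these theorems and are not revisited.

\part{Preliminaries}\label{prelim}

\section{Weights and Euler characteristics}

The material of this section is standard; see \cite{Bou}, \cite{Ja} and
\cite{Pa}.

\begin{ntt}
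Let $G$ be a split group of type $G_2$ over $k$, with Borel subgroup $B$,
Weyl group $W$ and weight lattice $\Lambda$. Let $\alpha_1$ be the short
simple root and $\alpha_2$ the long one. We identify $\Lambda$ with $\Z^2$
by writing
\[
\la=(a,b),\qquad a=\alpha_1^\vee(\la),\quad b=\alpha_2^\vee(\la).
\]
The half-sum of the positive roots is then $\rho=(1,1)$, and the six
positive coroots take the following values on $(a,b)$:
\[
a,\quad b,\quad a+b,\quad a+2b,\quad a+3b,\quad 2a+3b.
\]
\end{ntt}

\begin{ntt}\label{weyl}
Put $X=G/B$. As $G$ is simply connected, there is an isomorphism
$\Lambda\to\Pic(X)$, $\la\mapsto\LL(\la)$, which we normalize so that
dominant weights give globally generated bundles. For every $\la\in\Lambda$
and in every characteristic, the Euler characteristic is given by the Weyl
dimension formula
\[
\chi(X,\LL(\la))
=\prod_{\alpha>0}\frac{\alpha^\vee(\la+\rho)}{\alpha^\vee(\rho)}
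=\frac{f(\la)}{120}
\]
(take dimensions in the character formula \cite[II.5.10]{Ja}), where
\begin{equation}\label{f}
f(a,b)=(a+1)(b+1)(a+b+2)(a+2b+3)(a+3b+4)(2a+3b+5).
\end{equation}
\end{ntt}

\begin{ntt}\label{fibration}
The other two non-trivial projective homogeneous $G$-varieties are $G/P_1$
and $G/P_2$, where $P_r\supset B$ is the parabolic subgroup whose Levi
factor has roots $\pm\alpha_r$. The projection $\pi\colon X\to G/P_r$ is a
$\PP^1$-bundle. Hence $R\pi_*\OO_X=\OO_{G/P_r}$, and $\pi^*$ preserves
$\Ext$ groups between vector bundles by the projection formula. The degree
of $\LL(\la)$ on a fiber of $\pi$ is $\alpha_r^\vee(\la)$. So the weight of
a line bundle pulled back from $G/P_r$ has $r$-th coordinate zero.
\end{ntt}

\begin{ntt}\label{panin}
Let $Y$ be a projective homogeneous variety of a semisimple group of inner
type, not necessarily split, which becomes $G/P$ over the algebraic closure
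$\ol{k}$. By Panin's theorem \cite{Pa}, $K_0(Y)$ is free abelian of rank
$[W:W_P]$, where $W_P$ is the Weyl group of a Levi factor of $P$. All
groups of type $G_2$ are of inner type. The expected length is therefore
$12$ for the Borel variety and $6$ for each of the other two varieties.
\end{ntt}

\section{Numerically exceptional lists}

We keep only the information seen by the Euler characteristic.

\begin{dfn}
A list $\la_1,\ldots,\la_n$ in $\Z^2$ is \textit{numerically exceptional}
if $f(\la_j-\la_i)=0$ whenever $i<j$. Any sublist of such a list, taken in
the induced order, is again numerically exceptional.
\end{dfn}

\begin{prop}\label{numerical}
If $\LL(\la_1),\ldots,\LL(\la_n)$ is an exceptional collection on $X=G/B$,
then $\la_1,\ldots,\la_n$ is numerically exceptional.
\end{prop}

\begin{proof}
For $i<j$ we have
$H^*(X,\LL(\la_j-\la_i))=\Ext^*(\LL(\la_i),\LL(\la_j))=0$, so
$f(\la_j-\la_i)=0$ by \S\ref{weyl}.
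\end{proof}

The next lemma is the helix operation, expressed in weights; the canonical
bundle of $X$ is $\LL(-2\rho)$.

\begin{lem}[Rotation]\label{rotation}
If $\la_1,\ldots,\la_n$ is numerically exceptional, then so is
$\la_2,\ldots,\la_n,\la_1-2\rho$.
\end{lem}

\begin{proof}
The substitution $(a,b)\mapsto(-2-a,-2-b)$ changes the sign of each of the
six factors in \eqref{f}. Thus $f(-2\rho-\la)=f(\la)$ for all $\la$, and
for $j\ge2$ we get $f(\la_1-2\rho-\la_j)=f(\la_j-\la_1)=0$.
\end{proof}

\part{The bound for $G_2$-varieties}\label{bound}

We begin with an example showing that $10$ cannot be lowered, as was
already observed in \cite{AAGZ}.

\begin{ex}
In the list
\[
(4,1),\ (3,1),\ (2,1),\ (1,1),\ (0,1),\
(4,0),\ (3,0),\ (2,0),\ (1,0),\ (0,0),
\]
a later entry minus an earlier one either has second coordinate $-1$ or
equals $(-t,0)$ with $1\le t\le4$. By \eqref{f} the list is numerically
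exceptional. For split $G$ in characteristic zero, the Borel--Weil--Bott
theorem \cite[II.5.5]{Ja} shows that the ten corresponding line bundles
form an exceptional collection.
\end{ex}

\begin{thm}\label{lists}
A numerically exceptional list has at most $10$ entries.
\end{thm}

This is proved in the two sections below. We first deduce the theorems of
the introduction from it.

\begin{proof}[Proof of Theorems~\ref{ten} and~\ref{neg}]
By flat base change, an exceptional collection of line bundles remains one
over $\ol{k}$. To bound its length we may therefore assume that $G$ is
split. Theorem~\ref{ten} then follows from Proposition~\ref{numerical} and
Theorem~\ref{lists}.

Next take an exceptional collection of $m$ line bundles on $G/P_r$. By
\S\ref{fibration} and Proposition~\ref{numerical}, its pullback to $X$
gives a numerically exceptional list $\la_1,\ldots,\la_m$ of weights with
$r$-th coordinate zero. As in \cite{AAGZ}, we double it. The list
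\[
\la_1,\ldots,\la_m,\ \la_1-\rho,\ldots,\la_m-\rho
\]
is numerically exceptional, because each $(\la_j-\rho)-\la_i$ has $r$-th
coordinate $-1$ and so is a zero of $f$. Theorem~\ref{lists} gives
$m\le5$. Since $10<12$ and $5<6$, Theorem~\ref{neg} follows from
\S\ref{panin}.
\end{proof}

\section{Three weights in one coset}

Let $\Gamma=3\Z\times2\Z$, a sublattice of index $6$ in $\Lambda=\Z^2$.

\begin{lem}[Coset]\label{coset}
No numerically exceptional list $\la,\mu,\nu$ is contained in a single
coset of $\Gamma$.
\end{lem}

\begin{proof}
Let $(a,b)\in\Gamma$ be a zero of $f$. Four of the factors in \eqref{f}
are nonzero: $a+1$ and $a+3b+4$ are prime to $3$, while $b+1$ and
$2a+3b+5$ are odd. Two possibilities remain.
\begin{enumerate}
\item If $a+b+2=0$, then $a$ is even and $b\equiv1\pmod 3$, so
$(a,b)\equiv(0,4)\pmod 6$.
\item If $a+2b+3=0$, then $a$ is odd and $b\equiv0\pmod 3$, so
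$(a,b)\equiv(3,0)\pmod 6$.
\end{enumerate}
A sum of two zeros of $f$ in $\Gamma$ is thus congruent modulo $6$ to
$(0,2)$, $(3,4)$ or $(0,0)$. It lies in $\Gamma$ and fits neither (1) nor
(2), so it is not a zero of $f$. But for a list as in the statement, the
weights $\mu-\la$ and $\nu-\mu$ and their sum $\nu-\la$ would all be zeros
of $f$ in $\Gamma$.
\end{proof}

\section{Bounding the length}

\begin{proof}[Proof of Theorem~\ref{lists}]
Suppose that a numerically exceptional list has at least $11$ entries. Then
it has a sublist $\mu_1,\ldots,\mu_6$ whose second coordinates all have the
same parity. Put
\[
\mu_7=\mu_1-2\rho=\mu_1-(2,2).
\]
The second coordinate of $\mu_7$ has that parity too, and
$\mu_2,\ldots,\mu_7$ is numerically exceptional by the Rotation
Lemma~\ref{rotation}.

Among the seven entries $\mu_1,\ldots,\mu_7$, some three have first
coordinates that are congruent modulo $3$. These three lie in one coset of
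$\Gamma$. They do not include both $\mu_1$ and $\mu_7$, whose first
coordinates differ by $2$. So they form a sublist of $\mu_1,\ldots,\mu_6$
or of $\mu_2,\ldots,\mu_7$, and in either case they are numerically
exceptional. This contradicts the Coset Lemma~\ref{coset}.
\end{proof}

\begin{thebibliography}{AAGZ}

\bibitem[AHW]{AHW}
K.~Altmann, A.~Hochenegger, and F.~Witt, \emph{Exceptional sequences of
line bundles on projective bundles}, arXiv:2303.10924.

\bibitem[AAGZ]{AAGZ}
A.~Ananyevskiy, A.~Auel, S.~Garibaldi, and K.~Zainoulline,
\emph{Exceptional collections of line bundles on projective homogeneous
varieties}, Adv. Math. \textbf{236} (2013), 111--130; arXiv:1207.3334.

\bibitem[AS]{AS}
A.~Ananyevskiy and A.~Samokhin, \emph{Semiorthogonal decompositions for
families of twisted flag varieties}, arXiv:2609.05203.

\bibitem[Be]{Be}
A.~A. Be{\u\i}linson, \emph{Coherent sheaves on $\PP^n$ and problems in
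linear algebra}, Funktsional. Anal. i Prilozhen. \textbf{12} (1978), no.~3,
68--69.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer,
2002.

\bibitem[GR]{GR}
A.~L. Gorodentsev and A.~N. Rudakov, \emph{Exceptional vector bundles on
projective spaces}, Duke Math. J. \textbf{54} (1987), 115--130.

\bibitem[Ja]{Ja}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed.,
Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka}
M.~M. Kapranov, \emph{On the derived categories of coherent sheaves on some
homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Pa]{Pa}
I.~A. Panin, \emph{On the algebraic $K$-theory of twisted flag varieties},
$K$-Theory \textbf{8} (1994), 541--585.

\bibitem[SvdK]{SvdK}
A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures
on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag
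varieties over $\Z$}, arXiv:2407.13653.

\bibitem[Ya]{Ya}
L.~Yang, \emph{Exceptional sequences of line bundles on
$\mathrm{Fl}(1,\ell;\ell+1)$}, arXiv:2611.17782.

\end{thebibliography}

\end{document}
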